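\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\pQ}{\mathfrak{p}_Q}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\title{A short proof of the determinant formula\\ for the second variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baranzini's formula for the principal value determinant of the second variation of an optimal control problem with general boundary conditions. An integration by parts yields a lower bound, off the real axis, for the characteristic matrix of the Jacobi equation. This bound gives both the multiplicities of the zeros and the convergence of the principal values. No eigenvalue asymptotics is needed. The regularity and genericity hypotheses of the original theorem can be dropped, and its exponential factor equals one.
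\end{abstract}

\section{Introduction}

This paper concerns the determinant of the second variation of an optimal control problem. Under the strong Legendre condition the second variation has the form $I+K$, with $K$ compact and self-adjoint. In general $K$ is not of trace class, so the product of the eigenvalues must be taken as a principal value. The problem is to show that this limit exists and to express it through the Jacobi equation.

For fixed endpoints this was done by Agrachev \cite{A}. He proved that, for piecewise analytic data, the positive and negative eigenvalues of $K$ have matching asymptotics, which makes the principal values converge; see also \cite{B2}. Baranzini \cite{B} extended the determinant formula to arbitrary boundary conditions. His proof takes the existence of the limits from these asymptotics. It finds the multiplicities from the velocity of a curve in the Lagrange Grassmannian, passes from separated to general boundary conditions by doubling the variables, and uses a genericity argument for the normalisation.

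Related formulas are known for other determinants. Hill's formula and its applications to stability are discussed in \cite{BT}. Hu, Ou and Wang \cite{HOW1,HOW2} obtain Hill-type formulas and Krein-type trace formulas for Hamiltonian systems, with a conditional determinant defined by finite rank projections. The Hilbert--Carleman determinant of an operator with semi-separable kernel is computed in \cite[Chapter XIII]{GGK}. These determinants are not defined by ordering the eigenvalues of $K$.

We keep from \cite{A,B} the plan of applying Hadamard's theorem to the determinant of a finite matrix $D(s)$ built from the Jacobi equation. The steps of \cite{B} listed above are replaced by an elementary description of $\ker D(s)$ and by the inequality
\[
 |\im s|\,|\eta|\le C(1+|s|)^3\,|D(s)\eta| ,
\]
which follows from the self-adjointness of $K$. Near the real axis it gives the orders of the zeros of $\det D(s)$. Away from the real axis it gives the convergence of the principal values. All boundary conditions are treated at once.

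The function theory in the last step is classical. Lemma~\ref{lem:pv} below is a special case of Krein's theorem on entire functions of bounded type combined with the Cartwright--Levinson theorem \cite[Lectures 16--17]{L}. The use of such functions to obtain symmetry of spectra goes back to Krein's work on Volterra operators \cite[Chapter IV]{GK}. We prove the special case directly. Beyond basic analysis, the proof of the main theorem quotes only Hadamard's factorisation and Herglotz's representation.

Section~\ref{sec:statement} fixes the notation and states the result. Section~\ref{sec:second} describes the second variation, and Section~\ref{sec:hill} applies the result to Hill's formula. The proof is in Section~\ref{sec:proof}. The appendix derives the standard expression of the second variation, so that all signs can be checked.

\subsection{Problem statement and main results}\label{sec:statement}

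Let $M$ be an $n$-dimensional manifold, $U\subseteq\R^k$ an open set and $N\subseteq M\times M$ a submanifold. Given vector fields $f_u$ and a cost $\varphi$, both smooth on $U\times M$, consider the problem
\begin{equation}\label{eq:problem}
 \mathcal J=\int_0^1\varphi(u(t),q(t))\,dt\to\min,\qquad \dot q=f_{u(t)}(q),\qquad (q(0),q(1))\in N .
\end{equation}
Controls are measurable and take values in compact subsets of $U$. We refer to \cite{AS} for background.

Let $\pi:T^*M\to M$ be the projection and put $h_u(\lambda)=\langle\lambda,f_u\rangle-\varphi(u,\pi(\lambda))$. Let $Ann(N)$ be the set of pairs of covectors $(\lambda_0,\lambda_1)$ over $N$ such that $(-\lambda_0,\lambda_1)$ annihilates $TN$. We fix a normal extremal $\lambda_t$ with control $\tilde u$. Thus $\lambda_t=\tilde\Phi_t(\lambda_0)$, where $\tilde\Phi_t$ is the Hamiltonian flow of $h_{\tilde u(t)}$; moreover $\partial_uh_u(\lambda_t)=0$ at $u=\tilde u(t)$, and $(\lambda_0,\lambda_1)\in Ann(N)$. Set
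\[
 b^t_u=(h_u-h_{\tilde u(t)})\circ\tilde\Phi_t,\qquad
 Z_t=\partial_u\vec b^{\,t}_u(\lambda_0)\big|_{u=\tilde u(t)},\qquad
 H_t=\partial^2_ub^t_u(\lambda_0)\big|_{u=\tilde u(t)} .
\]
Both $Z_t$ and $H_t$ are bounded and measurable in $t$. The \emph{strong Legendre condition} requires $-H_t\ge\alpha I$ for some $\alpha>0$. Under this condition we rescale the variations of the control by $(-H_t)^{1/2}$ and replace $Z_t$ by $Z_t(-H_t)^{-1/2}$. So from now on $H_t=-I$.

For $i=0,1$ choose a scalar product $g_i$ on $T_{\lambda_i}T^*M$ for which the orthogonal complement $\Pi_i^\perp$ of $\Pi_i=\ker\pi_*$ is Lagrangian. Take linear coordinates $(p,q)$ such that $\Pi_i=\{q=0\}$, $\Pi_i^\perp=\{p=0\}$ and the symplectic form is
\[
 \sigma((p,q),(p',q'))=p\cdot q'-p'\cdot q=J(p,q)\cdot(p',q'),\qquad J(p,q)=(-q,p).
\]
Let $G_i>0$ be the matrix of $g_i$ on $\Pi_i^\perp$. The symplectic map $\tilde\Phi_*=d_{\lambda_0}\tilde\Phi_1$ sends $\Pi_0$ to $\Pi_1$. Hence we can choose the coordinate $q$ at $\lambda_1$ so that
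\[
 \tilde\Phi_*=\begin{pmatrix}I&S\\0&I\end{pmatrix},\quad S=S^*,\qquad\text{and we write}\quad
 Z_t=\begin{pmatrix}Y_t\\X_t\end{pmatrix}.
\]
A star always denotes the transpose. The extremal is \emph{strictly normal} if
\[
 \Gamma=\int_0^1X_tX_t^*\,dt>0 .
\]

For $s\in\C$ put $Z_t^s=\binom{sY_t}{X_t}$, and let $\Phi^s_t$ be the fundamental solution of the \emph{Jacobi equation} $\dot\eta=Z^s_t(Z^s_t)^*J\eta$. In coordinates this equation reads
\begin{equation}\label{eq:jacobi}
 \dot p=sY_tu,\qquad \dot q=X_tu,\qquad\text{where}\quad u=X_t^*p-sY_t^*q .
\end{equation}
The maps $A^s_0,A^s_1$ of \cite[Section 1.1]{B} have the matrices
\[
 A_0^s=\begin{pmatrix}I&(1-s)G_0\\0&I\end{pmatrix},\qquad
 A_1^s=\begin{pmatrix}I&(1-s)(G_1-S)\\0&I\end{pmatrix}.
\]

It remains to encode the boundary conditions. Let $W\subseteq\R^{2n}$ be the tangent space to $N$ at the endpoints, $P$ the Euclidean orthogonal projection onto $W$, and $P^\perp=I-P$. To a pair $\xi_i=(p_i,q_i)\in T_{\lambda_i}T^*M$ associate $\bp=(-p_0,p_1)$ and $\bq=(q_0,q_1)$. The space $L=T_{(\lambda_0,\lambda_1)}Ann(N)$ is Lagrangian for $(-\sigma)\oplus\sigma$ and projects onto $W$. Therefore
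\[
 L=\{\bq\in W,\ P\bp=B\bq\}
\]
for a symmetric matrix $B=PBP$. Define $\pi_N^s(\xi_0,\xi_1)=P(\bp-sB\bq)+P^\perp\bq$ and
\begin{equation}\label{eq:char}
 \pQ(s)=\det\Big(\eta\mapsto\pi^s_N\big(\eta,\;A_1^s\tilde\Phi_*\Phi^s_1A_0^s\,\eta\big)\Big).
\end{equation}

\begin{rmrk}\label{rem:B}
In \cite[Sections 4.1 and 4.2]{B} the variations of the endpoints are assumed to lift to $L\cap(\Pi_0^\perp\times\Pi_1^\perp)$, which means that $B=0$. Then $\pi_N^s$ is a fixed linear map with kernel $L$, and \eqref{eq:char} is the function $\pQ$ of \cite{B}. Another choice of a surjection with kernel $L$, or of bases, multiplies $\pQ$ by a nonzero constant. We allow any $B$, since this costs nothing.
\end{rmrk}

Let $Q=I+K$ be the second variation, defined precisely in Section~\ref{sec:second}. Let $\mu_j$ be the nonzero eigenvalues of $K$, repeated according to multiplicity.

\begin{thm}\label{thm:main}
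Let $\lambda_t$ be a strictly normal extremal of \eqref{eq:problem} satisfying the strong Legendre condition, and let $g_0,g_1$ be any scalar products as above. Then $\pQ(0)\neq0$, the limits
\[
 \tr K=\lim_{\epsilon\to0}\sum_{|\mu_j|>\epsilon}\mu_j,\qquad
 \det(I+sK)=\lim_{\epsilon\to0}\prod_{|\mu_j|>\epsilon}(1+s\mu_j)\quad(s\in\C)
\]
exist and are finite, and
\begin{equation}\label{eq:main}
 \tr K=\frac{\pQ'(0)}{\pQ(0)},\qquad \det(I+sK)=\frac{\pQ(s)}{\pQ(0)} .
\end{equation}
In particular,
\begin{equation}\label{eq:original}
 \det(I+s(Q-I))=\pQ(0)^{-1}\,e^{s\left(\tr(Q-I)-\pQ'(0)/\pQ(0)\right)}\,\pQ(s).
\end{equation}
\end{thm}

\begin{rmrk}
Formula \eqref{eq:original} is the main theorem of \cite{B}. There it is obtained for almost all $g_0,g_1$, assuming in addition that $Z_t,H_t$ are piecewise analytic, or $k\le2$, or $K$ is of trace class. The exponent is printed with $\pQ'(0)$ in \cite[Theorem 1]{B} and with the logarithmic derivative in \cite[Theorem 4]{B}. The two agree once the free constant in $\pQ$ is fixed by $\pQ(0)=1$.
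\end{rmrk}

Since $A^1_0=A^1_1=I$, the case $s=1$ takes the following form.

\begin{cor}\label{cor:one}
Let $\Psi=\tilde\Phi_*\Phi^1_1$. Under the hypotheses of Theorem~\ref{thm:main},
\[
 \det Q=\pQ(0)^{-1}\det\big(\eta\mapsto\pi^1_N(\eta,\Psi\eta)\big).
\]
\end{cor}

When the maximised Hamiltonian is smooth, $\Psi$ is the linearisation of its flow \cite[Chapter 21]{AS}.

\section{The Second Variation}\label{sec:second}

In this section we recall the second variation and rewrite it in a form suited to integration by parts.

Let $\mathcal H=\R^n\oplus L^2([0,1],\R^k)$. An element $x=(a,u)$ is a variation of the initial point and of the control. The corresponding variations of the trajectory and of its endpoints are
\[
 q_x(t)=a+\int_0^tX_\tau u\,d\tau,\qquad \bq_x=(q_x(0),q_x(1)).
\]
The map $x\mapsto\bq_x$ has the right inverse $\rho(q_0,q_1)=(q_0,X_t^*\Gamma^{-1}(q_1-q_0))$. The space of admissible variations is $\mathcal V=\{x\in\mathcal H:\bq_x\in W\}$.

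\begin{dfn}
For $x=(a,u)\in\mathcal V$ choose $(\xi_0,\xi_1)\in L$ lying over $\bq_x$, and put $\zeta(t)=\xi_0+\int_0^tZ_\tau u\,d\tau$. The \emph{second variation} is
\begin{equation}\label{eq:Qinv}
 Q(x)=\int_0^1\big(|u|^2-\sigma(\zeta,\dot\zeta)\big)\,dt+\sigma(\tilde\Phi_*\zeta(1),\xi_1).
\end{equation}
\end{dfn}

This is the form studied in \cite[Section 2 and Lemma 3]{B}, following \cite{ABB}. The appendix verifies that it is the Hessian of $\mathcal J$.

Write $\zeta=(z,q_x)$ and $\xi_1=(z_1,q_x(1))$. Then
\[
 \sigma(\zeta,\dot\zeta)=\frac{d}{dt}(z\cdot q_x)-2Y_tu\cdot q_x,\qquad
 \sigma(\tilde\Phi_*\zeta(1),\xi_1)=\big(z(1)+Sq_x(1)-z_1\big)\cdot q_x(1).
\]
Also $(-z(0),z_1)\cdot\bq_x=B\bq_x\cdot\bq_x$, because $(\xi_0,\xi_1)\in L$. Hence
\begin{equation}\label{eq:Q}
 Q(x)=\int_0^1\big(|u|^2+2Y_tu\cdot q_x\big)\,dt+E\bq_x\cdot\bq_x,\qquad E=\diag(0,S)-B .
\end{equation}

\subsection{The scalar product and the operator $K$}

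Put $G=\diag(G_0,G_1)$. For $x=(a,u)$ and $y=(a',v)$ in $\mathcal H$ set
\[
 \langle x,y\rangle=\int_0^1u\cdot v\,dt+G\bq_x\cdot\bq_y .
\]
For $B=0$ this is the scalar product that \cite{B} uses on $\mathcal V$. Its norm is equivalent to the standard norm of $\mathcal H$.

Define the self-adjoint operator $K$ on $\mathcal V$ by $Q(x)=\langle(I+K)x,x\rangle$. By \eqref{eq:Q}, $K$ is compact, since the map $x\mapsto(q_x,\bq_x)\in L^2\oplus\R^{2n}$ is compact. On the whole of $\mathcal H$ consider the bilinear forms
\begin{equation}\label{eq:Qs}
 Q_s(x,y)=\int_0^1\big(u\cdot v+sY_tu\cdot q_y+sY_tv\cdot q_x\big)\,dt+T_s\bq_x\cdot\bq_y,
\end{equation}
where $T_s=(1-s)G+sE$. Then
\[
 Q_s(x,y)=\langle(I+sK)x,y\rangle\qquad\text{for }x,y\in\mathcal V .
\]

\section{Hill-type formulas}\label{sec:hill}

We illustrate Theorem~\ref{thm:main} before proving it. The only constant to compute is $\pQ(0)$.

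\begin{thm}\label{thm:hill}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that $L=\{\xi_0=\xi_1\}$ in the coordinates of Section~\ref{sec:statement}. Then
\[
 \det Q=\frac{(-1)^n\det(\Psi-I)}{\det\Gamma\,\det(G_0+G_1)} .
\]
\end{thm}

\begin{proof}
Here $B=0$, so by Remark~\ref{rem:B} we may take $\pQ(s)=\det(A_1^s\tilde\Phi_*\Phi_1^sA_0^s-I)$. From \eqref{eq:jacobi} we get $\Phi^0_1(p,q)=(p,q+\Gamma p)$. Thus
\[
 \pQ(0)=\det\begin{pmatrix}G_1\Gamma&G_0+G_1+G_1\Gamma G_0\\ \Gamma&\Gamma G_0\end{pmatrix}
 =\det\begin{pmatrix}0&G_0+G_1\\ \Gamma&\Gamma G_0\end{pmatrix}.
\]
This equals $(-1)^n\det\Gamma\det(G_0+G_1)$, and \eqref{eq:main} at $s=1$ gives the claim.
\end{proof}

The classical case is $\dot q=u$ in $\R^n$ with $\varphi=\frac12(|u|^2-R_tq\cdot q)$ and periodic boundary conditions. (The time dependence of $\varphi$ changes nothing above.) In the standard coordinates $X_t=\Gamma=I$, $Y_t=\int_0^tR_\tau\,d\tau$ and $S=-Y_1$. The matrix $\Psi$ is the monodromy of $\ddot q+R_tq=0$.

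\begin{rmrk}
The constant in \cite[Theorem 2]{B} contains an extra factor $e^{-n}$, which comes from a nontrivial exponential in \eqref{eq:original}. The case $R_t=0$ confirms that there is no such exponential. There $-K$ is the orthogonal projection onto the constant variations, so $\det(I+sK)=(1-s)^n$. The computation above, with $(1-s)G_i$ in place of $G_i$, gives $\pQ(s)=(1-s)^n\pQ(0)$.
\end{rmrk}

\section{Proof of the main Theorem}\label{sec:proof}

We first write $\pQ=\det D$ and compare the matrix $D(s)$ with the operator $I+sK$. We then prove a lemma on entire functions and apply it to $\pQ$.

All spaces are now complexified. The dot product and the forms $\langle\cdot,\cdot\rangle$ and $Q_s$ are extended bilinearly, while norms are Hermitian. The letters $c,C$ denote positive constants independent of $s$.

\subsection{The boundary value problem}

Let $x=(a,u)$ and $y=(a',v)$ belong to $\mathcal H$, and let $p$ be any primitive of $sY_tu$. Then $\frac{d}{dt}(p\cdot q_y)=sY_tu\cdot q_y+X_t^*p\cdot v$, so \eqref{eq:Qs} becomes
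\begin{equation}\label{eq:green}
 Q_s(x,y)=\int_0^1\big(u-X_t^*p+sY_t^*q_x\big)\cdot v\,dt+\big((-p(0),p(1))+T_s\bq_x\big)\cdot\bq_y .
\end{equation}

For $\eta\in\C^{2n}$ let $(p,q)$ be the solution of \eqref{eq:jacobi} with initial value $\eta$, and let $u=X_t^*p-sY_t^*q$. Put $x_\eta=(q(0),u)\in\mathcal H$, so that $q_{x_\eta}=q$. Define
\[
 D(s)\eta=P\big((-p(0),p(1))+T_s\bq_{x_\eta}\big)+P^\perp\bq_{x_\eta}.
\]
We have
\[
 (A_0^s)^{-1}(p,q)=(p-(1-s)G_0q,\,q),\qquad A_1^s\tilde\Phi_*(p,q)=(p+sSq+(1-s)G_1q,\,q).
\]
So the linear map in \eqref{eq:char} is $D(s)A^s_0$. As $\det A_0^s=1$, it follows that
\[
 \pQ(s)=\det D(s).
\]

\begin{lemma}\label{lem:basic}
For all $s\in\C$, $\eta\in\C^{2n}$ and $y\in\mathcal V$,
\begin{gather}
 P^\perp\bq_{x_\eta}=P^\perp D(s)\eta,\qquad Q_s(x_\eta,y)=D(s)\eta\cdot\bq_y,\label{eq:pair}\\
 |\eta|\le C(1+|s|)\,\|x_\eta\|.\label{eq:obs}
\end{gather}
Moreover $D(s)$ is entire, real for real $s$, and $\|D(s)\|\le Ce^{C|s|}$.
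\end{lemma}

\begin{proof}
The first identity in \eqref{eq:pair} holds by definition. The second is \eqref{eq:green}, since the integrand vanishes and $\bq_y\in W$.

By \eqref{eq:jacobi}, $X_t^*p(0)=u+sY_t^*q-sX_t^*\int_0^tY_\tau u\,d\tau$. The $L^2$ norm of the right-hand side is at most $C(1+|s|)\|x_\eta\|$. That of the left-hand side is at least $c|p(0)|$, because $\Gamma>0$. Since $|q(0)|\le C\|x_\eta\|$, this proves \eqref{eq:obs}.

The coefficients of \eqref{eq:jacobi} are real polynomials in $s$, so $D(s)$ is entire and real on $\R$. Finally put $r=1+|s|$. Then $|\dot p|/r+|\dot q|\le C|u|\le Cr(|p|/r+|q|)$, and Gronwall's inequality gives the growth bound.
\end{proof}

\begin{prop}\label{prop:kernel}
For every $s\in\C$ the map $\eta\mapsto x_\eta$ is an isomorphism from $\ker D(s)$ onto $\ker(I+sK)$.
\end{prop}

\begin{proof}
If $D(s)\eta=0$, then \eqref{eq:pair} shows that $x_\eta\in\mathcal V$ and $(I+sK)x_\eta=0$. The map is injective by \eqref{eq:obs}.

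Conversely, let $x=(a,u)\in\ker(I+sK)$. Put
\[
 p(t)=p_0+s\int_0^tY_\tau u\,d\tau,\qquad w=u-X_t^*p+sY_t^*q_x .
\]
Since $\Gamma$ is invertible, we can choose $p_0$ so that $\int_0^1X_tw\,dt=0$. Then $y=(0,\bar w)$ has $\bq_y=0$ and lies in $\mathcal V$. By \eqref{eq:green}, $0=Q_s(x,y)=\int_0^1|w|^2dt$. Hence $(p,q_x)$ solves \eqref{eq:jacobi}, and $x=x_\eta$ for $\eta=(p_0,a)$. By \eqref{eq:pair}, the vector $D(s)\eta$ lies in $W$ and is orthogonal to $\{\bq_y:y\in\mathcal V\}=W$. So it is zero.
\end{proof}

\begin{prop}\label{prop:bound}
For all $s\in\C$ and $\eta\in\C^{2n}$,
\[
 |\im s|\,|\eta|\le C(1+|s|)^3\,|D(s)\eta| .
\]
\end{prop}

\begin{proof}
Put $d=D(s)\eta$ and $x'=\rho(P^\perp d)$, so that $\|x'\|\le C|d|$. By \eqref{eq:pair}, the vector $x=x_\eta-x'$ lies in $\mathcal V$ and
\[
 \langle(I+sK)x,y\rangle=d\cdot\bq_y-Q_s(x',y)\qquad\text{for all }y\in\mathcal V .
\]
Hence $\|(I+sK)x\|\le C(1+|s|)|d|$. For real $\mu$ we have $|s|\,|1+s\mu|\ge|\im s|$. As $K$ is self-adjoint, this gives $|\im s|\,\|x\|\le|s|\,\|(I+sK)x\|$. Therefore $|\im s|\,\|x_\eta\|\le C(1+|s|)^2|d|$, and \eqref{eq:obs} finishes the proof.
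\end{proof}

\subsection{Convergence of the principal values}

We use two classical theorems.

\emph{Hadamard's theorem} \cite[Chapter XI]{C}. Let $f$ be entire, with $f(0)=1$ and $|f(s)|\le Ce^{C|s|}$, and let $s_j$ be its zeros, repeated according to order. Then $\sum|s_j|^{-2}<\infty$ and
\begin{equation}\label{eq:hadamard}
 f(s)=e^{f'(0)s}\prod_j\Big(1-\frac{s}{s_j}\Big)e^{s/s_j},
\end{equation}
with absolute and locally uniform convergence.

\emph{Herglotz's theorem} \cite[Chapter II]{D}. Let $g$ be holomorphic with $\im g\ge0$ on the half-plane $\im z>0$. Then there are a real number $a$ and a finite positive measure $\nu$ on the compact space $\hat\R=\R\cup\{\infty\}$ such that
\[
 g(z)=a+\int_{\hat\R}\frac{1+xz}{x-z}\,d\nu(x).
\]
In particular $\im g(z)=\int k_z\,d\nu$, where $k_z(x)=(1+x^2)\im z/|x-z|^2$. The function $\im g$ determines $\nu$. The kernels are extended to $x=\infty$ by continuity.

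\begin{lemma}\label{lem:pv}
Let $f$ be as in Hadamard's theorem, real on $\R$ and with only real zeros. Suppose that $|f(s)|\ge c|s|^{-m}$ for $\im s\ge1$, with $m\in\mathbb N$. Then
\[
 \lim_{r\to\infty}\sum_{|s_j|<r}\frac1{s_j}=-f'(0),\qquad
 \lim_{r\to\infty}\prod_{|s_j|<r}\Big(1-\frac{s}{s_j}\Big)=f(s).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hadamard}, the first limit implies the second. The same formula gives
\begin{equation}\label{eq:F}
 F(s):=-\frac{f'(s)}{f(s)}=-f'(0)+\sum_j\Big(\frac1{s_j-s}-\frac1{s_j}\Big).
\end{equation}

\step{1}{There is $h\ge0$ such that $F(rz)\to ih$ as $r\to+\infty$, whenever $\im z>0$.}
The function $g(w)=i\log\big(c^{-1}(w+i)^mf(w+i)\big)$ is holomorphic for $\im w>0$, and $\im g\ge0$ by hypothesis. Let $\nu$ be its Herglotz measure. Then
\[
 \frac{im}{w+i}-iF(w+i)=g'(w)=\int_{\hat\R}\frac{1+x^2}{(x-w)^2}\,d\nu(x).
\]
Take $w=rz-i$. For large $r$ we have $\im w\ge\max(1,\theta|w|)$, with $\theta>0$ depending only on $z$. Hence $|x-w|\ge\max(1,\theta|x|)$, and the integrand is bounded by $1+\theta^{-2}$. It tends to $0$ for finite $x$ and equals $1$ at $x=\infty$. By dominated convergence the integral tends to $h=\nu(\{\infty\})$.

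\step{2}{The rescaled zeros have a symmetric limit distribution.}
Put $x_j=s_j/r$ and
\[
 \nu_r=\frac1r\sum_j\frac{\delta_{x_j}}{1+x_j^2}.
\]
By \eqref{eq:F} and Step 1, $\int k_z\,d\nu_r=\im F(rz)\to h$ for every $z$ with $\im z>0$. Since $k_i\equiv1$, the masses of the $\nu_r$ stay bounded as $r\to\infty$. Every weak limit point $\nu_\infty$ on $\hat\R$ satisfies $\int k_z\,d\nu_\infty=h$ for all such $z$. The measure $h\,dx/(\pi(1+x^2))$ has this property. By the uniqueness in Herglotz's theorem, $\nu_r$ converges weakly to it.

\step{3}{The sum converges.}
Let $\psi(x)=x$ for $|x|<1$ and $\psi(x)=-1/x$ for $|x|\ge1$. The real part of \eqref{eq:F} at $s=ir$ gives
\[
 \re F(ir)+f'(0)+\sum_{|s_j|<r}\frac1{s_j}
 =\frac1r\sum_{|x_j|<1}\frac{x_j}{1+x_j^2}-\frac1r\sum_{|x_j|\ge1}\frac{1}{x_j(1+x_j^2)}
 =\int\psi\,d\nu_r .
\]
The function $\psi$ is bounded, odd, and continuous on $\hat\R\setminus\{\pm1\}$. The limit measure is even and has no atoms. So the right-hand side tends to $0$. By Step 1, $\re F(ir)\to0$ as well.
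\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:kernel}, the zeros of $\pQ=\det D$ are exactly the real numbers $-1/\mu_j$. In particular $\pQ(0)\ne0$.

Let $\mu\neq0$ be an eigenvalue of $K$ of multiplicity $\ell$, and put $s_0=-1/\mu$. Then $\dim\ker D(s_0)=\ell$, and $D(s_0+i\tau)=D(s_0)+O(\tau)$ as $\tau\downarrow0$. Hence $\ell$ singular values of $D(s_0+i\tau)$ are $O(\tau)$, and the others have positive limits. By Proposition~\ref{prop:bound}, all of them are bounded below by a positive multiple of $\tau$. Their product $|\pQ(s_0+i\tau)|$ is therefore comparable to $\tau^\ell$, so the zero $s_0$ has order $\ell$.

For $\im s\ge1$, Proposition~\ref{prop:bound} shows that all $2n$ singular values of $D(s)$ are at least $c|s|^{-3}$. Thus $|\pQ(s)|\ge c|s|^{-6n}$ there. Together with Lemma~\ref{lem:basic}, this shows that $f=\pQ/\pQ(0)$ satisfies the hypotheses of Lemma~\ref{lem:pv}, with zeros $s_j=-1/\mu_j$. Taking $r=1/\epsilon$ in that lemma gives the existence of both limits and the identities \eqref{eq:main}. The first of these identities says that the exponent in \eqref{eq:original} vanishes, so \eqref{eq:original} follows from the second.
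\end{proof}

\begin{rmrk}
The identity $\det(I+sK)=\det D(s)/\det D(0)$ did not use the block form of $G$. It holds, with the same proof, when any positive definite matrix $G$ weights the endpoints in the scalar product.
\end{rmrk}

\appendix
\section{The Hessian of the cost}

We check that \eqref{eq:Qinv} is the Hessian of $\mathcal J$; see \cite{AS,ABB} for the usual derivation. Formula \eqref{eq:Qinv} does not involve the complements $\Pi_i^\perp$, and it equals \eqref{eq:Q} for every choice of them. So it suffices to obtain \eqref{eq:Q} for one choice.

Take a chart centred at $\pi(\lambda_0)$, transport it by the flow of $f_{\tilde u(t)}$, and use the induced coordinates on $T^*M$. The reference trajectory becomes $q\equiv0$, and we write $\lambda_i=(\bar p_i,0)$. The system becomes $\dot q=f^t_u(q)$ with $f^t_{\tilde u(t)}\equiv0$, and the cost becomes a function $\varphi_t(u,q)$. Put $\phi_t(q)=\int_0^t\varphi_\tau(\tilde u(\tau),q)\,d\tau$. Then $\tilde\Phi_t(p,q)=(p+d\phi_t(q),q)$, so that
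\[
 \bar p_1=\bar p_0+d\phi_1(0),\qquad S=d^2\phi_1(0),\qquad
 b^t_u(p,q)=(p+d\phi_t(q))\cdot f^t_u(q)-\varphi_t(u,q)+\partial_t\phi_t(q).
\]
Integrating the last identity along any trajectory gives the exact formula
\begin{equation}\label{eq:exact}
 \mathcal J=\bar p_0\cdot(q(1)-q(0))+\phi_1(q(1))-\int_0^1b^t_{u(t)}(\bar p_0,q(t))\,dt .
\end{equation}

We expand \eqref{eq:exact} up to terms of third order. Recall that $b^t_{\tilde u(t)}\equiv0$, that $\partial_ub^t_u(\lambda_0)=0$ at $\tilde u(t)$, and that $\vec b=(-\partial_qb,\partial_pb)$. Hence
\[
 -b^t_{\tilde u(t)+v}(\bar p_0,q)=-\tfrac12H_tv\cdot v+Y_tv\cdot q+\dots,
\]
and the linearised system is $\dot q=X_tv$. The boundary terms in \eqref{eq:exact} equal
\[
 \phi_1(0)+\bar\bp\cdot(q(0),q(1))+\tfrac12Sq(1)\cdot q(1)+\dots,\qquad \bar\bp=(-\bar p_0,\bar p_1).
\]
Parametrise $N$ by $\kappa(w)=w+\frac12\kappa''(w,w)+\dots$, with $w\in W$. Then $Ann(N)$ is given by the equations $\bp\cdot d\kappa(w)w'=0$ for all $w'\in W$. Linearising them at $(\bar\bp,0)$ gives $Bw\cdot w'=-\bar\bp\cdot\kappa''(w,w')$. Since $\bar\bp$ annihilates $W$, we get $\bar\bp\cdot\kappa(w)=-\frac12Bw\cdot w+\dots$. After the normalisation $H_t=-I$, the quadratic part of $\mathcal J$ is therefore one half of \eqref{eq:Q}.

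\end{document}
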